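\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\lv}{\mathtt{l}}
\newcommand{\cv}{\mathtt{c}}
\newcommand{\Ind}{\mathrm{Ind}_{\theta}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Induced Virasoro modules]{Simplicity of induced Virasoro modules via a weighted PBW filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mazorchuk and Zhao on simplicity of Virasoro modules induced from the
positive part. We filter the induced module by giving the generator of index $-s$ the degree $2s+1$. Generators of
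large index then act on the associated graded space essentially by partial differentiation, and the theorem holds
because a nonconstant polynomial has a nonzero partial derivative. The same computation gives a self-contained
proof of the classification of simple Virasoro modules which are locally finite over a positive part.
\end{abstract}
\maketitle

\section{Introduction and formulation of the results}\label{s1}

Throughout, $\mathbb{N}=\{1,2,\dots\}$ and $\mathbb{Z}_+=\{0,1,\dots\}$. All vector spaces are complex, and
$U(\mathfrak{a})$ stands for the enveloping algebra of a Lie algebra $\mathfrak{a}$.

The {\em Virasoro algebra} $\V$ has a basis consisting of a central element $\cv$ and elements $\lv_i$,
$i\in\mathbb{Z}$, which satisfy
\begin{displaymath}
[\lv_i,\lv_j]=(j-i)\lv_{i+j}+\delta_{i,-j}\frac{i^3-i}{12}\cv.
\end{displaymath}
Highest weight $\V$-modules (see \cite{KR}) and the Whittaker modules studied in \cite{OW,LGZ,FJK} are generated
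by vectors which are killed by $\lv_i$ for all large $i$. Mazorchuk and Zhao \cite{MZ2} described all simple
modules with this property. The aim of this note is to give simpler proofs of their two main theorems.

Let $\V_+$ be the span of the $\lv_i$ with $i\geq 0$. For $n\in\mathbb{Z}_+$, the span $\V_+^{(n)}$ of the $\lv_i$
with $i>n$ is an ideal of $\V_+$. For a $\V_+$-module $N$ and $\theta\in\C$, let $\cv$ act on $N$ by $\theta$ and put
\begin{displaymath}
\Ind(N):=U(\V)\otimes_{U(\V_+\oplus\C\cv)}N.
\end{displaymath}
We identify $N$ with $1\otimes N$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem~1]{MZ2}}]\label{thm1}
Let $k\in\mathbb{N}$ and let $N$ be a simple $\V_+$-module such that
\begin{enumerate}[$($a$)$]
\item\label{t1a} the operator $\lv_k$ is injective on $N$;
\item\label{t1b} $\V_+^{(k)}N=0$.
\end{enumerate}
Then $\Ind(N)$ is a simple $\V$-module for every $\theta\in\C$.
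\end{theorem}

We prove Theorem~\ref{thm1} in Section~\ref{s2}, using only the PBW Theorem. The second theorem is a converse.
An $\mathfrak{a}$-module $V$ is {\em locally finite} if $\dim U(\mathfrak{a})v<\infty$ for each $v\in V$. It is
{\em locally nilpotent} if each $v\in V$ is killed by all sufficiently long products of elements of $\mathfrak{a}$.

\begin{theorem}[{\cite[Theorem~2]{MZ2}}]\label{thm2}
For a simple $\V$-module $L$, the following are equivalent:
\begin{enumerate}[$($a$)$]
\item\label{t2a} $L$ is locally finite over $\V_+^{(n)}$ for some $n\in\mathbb{N}$.
\item\label{t2b} $L$ is locally nilpotent over $\V_+^{(n)}$ for some $n\in\mathbb{N}$.
\item\label{t2c} Either $L$ is a highest weight module, or $L\cong\Ind(N)$ for some $\theta$, $k$ and $N$
as in Theorem~\ref{thm1}.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm2} in Section~\ref{s3}. For the highest weight case, \cite{MZ2} appeals to a separate
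theorem from \cite{MZ1}. Here this case is settled by the computation used for Theorem~\ref{thm1}.

The proof of Theorem~\ref{thm1} in \cite{MZ2} orders PBW monomials by weight, then by length, and then reverse
lexicographically. It chooses a generator $\lv_{k+p}$ according to the leading monomial of a given vector, and checks
case by case that no other monomial cancels the resulting term. Related arguments for Whittaker modules appear in
\cite{OW} and \cite[Section~2]{FJK}, and recent analogues for other algebras, such as \cite{CLY,WY}, still follow this
scheme. From these proofs we keep the idea of applying $\lv_{k+p}$ in order to remove a factor $\lv_{-p}$. We replace
the orders by one numerical degree, chosen so that the top part of $\lv_{k+p}$ is exactly a nonzero multiple of
$\partial/\partial x_p\otimes\lv_k$. Distinct monomials then cannot cancel, so there is no need to compare them.

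Passing to an associated graded module is, of course, a classical device. Our argument is in the spirit of Blattner's
irreducibility criterion \cite{Bl}, of the Kazhdan filtration (see \cite{GG}), and of the computation of the leading
term of the Kac determinant \cite[Lecture~8]{KR}. Filtrations are also used to study Whittaker modules in free field
realizations, see \cite{FL,AY}. In particular, the similar degree $\deg\lv_{-s}=s+1$ occurs in
\cite[Subsection~5.4]{FL}. We are not aware of an earlier proof of Theorem~\ref{thm1} along the present lines.

\section{Proof of Theorem~\ref{thm1}}\label{s2}

\subsection{The filtration}\label{s2.1}

Let $N$ be any $\V_+$-module and $M:=\Ind(N)$. A {\em word} is a product
\begin{displaymath}
u=\lv_{-s_1}\lv_{-s_2}\cdots\lv_{-s_r},\qquad r\in\mathbb{Z}_+,\quad s_1,\dots,s_r\in\mathbb{N},
\end{displaymath}
with the factors in any order. Its {\em degree} is $\deg u:=\sum_j(2s_j+1)$. For $d\in\mathbb{Z}$, let $M_d$ be
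the span of all $uv$ with $\deg u\leq d$ and $v\in N$. Then $M_d=0$ for $d<0$, $M_0=N$ and $M=\bigcup_d M_d$.

Let $P=\bigoplus_d P_d$ be the polynomial ring $\C[x_1,x_2,\dots]$, graded by $\deg x_s=2s+1$. Swapping two
adjacent factors of a word $u$ changes $u$ by a multiple of a word of degree $\deg u-1$. Hence the PBW Theorem gives
isomorphisms
\begin{equation}\label{eq1}
M_d/M_{d-1}\cong P_d\otimes N,\qquad uv\mapsto x_{s_1}\cdots x_{s_r}\otimes v\quad\text{ for }\deg u=d.
\end{equation}

\subsection{Generators of large index as partial derivatives}\label{s2.2}

\begin{lemma}\label{lem3}
Let $k,p\in\mathbb{N}$ and assume that $\V_+^{(k)}N=0$. Then $\lv_{k+p}M_d\subset M_{d-2p-1}$ for all $d$, and the
induced map $P_d\otimes N\to P_{d-2p-1}\otimes N$ is
\begin{displaymath}
-(k+2p)\,\frac{\partial}{\partial x_p}\otimes\lv_k.
\end{displaymath}
\end{lemma}

\begin{proof}
Let $u=\lv_{-s_1}\cdots\lv_{-s_r}$ have degree $d$ and let $v\in N$. For a subset $J=\{j_1<\dots<j_m\}$ of
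$\{1,\dots,r\}$, let $u_J$ be the word $u$ with the factors in the positions from $J$ deleted, and put
\begin{displaymath}
s_J:=s_{j_1}+\dots+s_{j_m},\qquad y_J:=[\dots[[\lv_{k+p},\lv_{-s_{j_1}}],\lv_{-s_{j_2}}],\dots,\lv_{-s_{j_m}}].
\end{displaymath}
In particular, $y_\varnothing=\lv_{k+p}$. Moving $\lv_{k+p}$ to the right by the rule $yz=zy+[y,z]$, we obtain
\begin{equation}\label{eq2}
\lv_{k+p}uv=\sum_J u_Jy_Jv.
\end{equation}
Here $\deg u_J=d-2s_J-|J|$, and $y_J$ is a multiple of $\lv_{k+p-s_J}$, plus a multiple of $\cv$ if $s_J=k+p$.
\begin{itemize}
\item If $s_J<p$, then $y_Jv=0$. This covers $J=\varnothing$.
\item If $p\leq s_J\leq k+p$, then $y_Jv\in N$, so $u_Jy_Jv\in M_{d-2s_J-|J|}$. This space lies in $M_{d-2p-2}$
unless $J=\{j\}$ with $s_j=p$, in which case $y_J=-(k+2p)\lv_k$.
\item If $s_J>k+p$, then $u_Jy_J$ is a multiple of a word of degree $d-2(k+p)+1-|J|$. This is at most $d-2p-2$,
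since $k\geq 1$ and $|J|\geq 1$.
\end{itemize}
Therefore
\begin{displaymath}
\lv_{k+p}uv\equiv-(k+2p)\sum_{j:\,s_j=p}u_{\{j\}}\lv_kv\pmod{M_{d-2p-2}}.
\end{displaymath}
Each $u_{\{j\}}$ in this sum has degree $d-2p-1$, so both claims follow from \eqref{eq1}.
\end{proof}

\subsection{Conclusion of the proof}\label{s2.3}

\begin{proposition}\label{prop4}
Let $k\in\mathbb{N}$ and let $N$ be a $\V_+$-module, not necessarily simple, which satisfies conditions \eqref{t1a}
and \eqref{t1b} of Theorem~\ref{thm1}. Then $K\cap N\neq 0$ for every nonzero submodule $K$ of $M$.
\end{proposition}

\begin{proof}
Take a nonzero $w\in K\cap M_d$ with $d$ as small as possible, and suppose that $d>0$. The image of $w$ in
$P_d\otimes N$ is a nonconstant polynomial with coefficients in $N$, so its derivative with respect to some $x_p$ is
nonzero. As $\lv_k$ is injective on $N$, Lemma~\ref{lem3} shows that $\lv_{k+p}w$ is a nonzero element of
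$K\cap M_{d-2p-1}$. This contradicts the choice of $d$. Hence $w\in M_0=N$.
\end{proof}

If $N$ is simple, then the nonzero $\V_+$-submodule $K\cap N$ equals $N$. Since $N$ generates $M$, we get $K=M$.
Theorem~\ref{thm1} is proved.

\begin{remark}\label{rem5}
{\rm
The degree $2\sum_j s_j+r$ combines the weight $\sum_j s_j$ of a word with its length $r$. Neither of these alone
gives Lemma~\ref{lem3}. For the weight, the obstruction is that $\lv_{k+2}\lv_{-1}^2v=(k+2)(k+3)\lv_kv$ competes with
$\lv_{k+2}\lv_{-2}v=-(k+4)\lv_kv$. For the length, it is that $\lv_{k+p}$ does not shorten $\lv_{-s}v$ when $s>k+p$.
}
\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{s3}

Consider the auxiliary condition
\begin{equation}\label{eq3}
\V_+^{(m)}v=0\quad\text{ for some }m\in\mathbb{Z}_+\text{ and some nonzero }v\in L.
\end{equation}
We show that \eqref{t2c}$\Rightarrow$\eqref{t2b}$\Rightarrow$\eqref{t2a}$\Rightarrow$\eqref{eq3}$\Rightarrow$\eqref{t2c}.

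\subsection{\eqref{t2c}$\Rightarrow$\eqref{t2b}}\label{s3.1}

If $L\cong\Ind(N)$, then any product of $d+1$ elements of $\V_+^{(k)}$ kills $M_d$, by Lemma~\ref{lem3}. If $L$ has
highest weight $h$, then $L$ is the sum of eigenspaces of $\lv_0$ with eigenvalues in $h-\mathbb{Z}_+$. As $\lv_i$
raises the eigenvalue by $i$, the module $L$ is locally nilpotent over $\V_+^{(1)}$.

\subsection{\eqref{t2b}$\Rightarrow$\eqref{t2a}}\label{s3.2}

The Lie algebra $\V_+^{(n)}$ is generated by $\lv_{n+1},\dots,\lv_{2n+2}$. For $v\in L$, only finitely many products
of these generators do not kill $v$. Hence $\dim U(\V_+^{(n)})v<\infty$.

\subsection{\eqref{t2a}$\Rightarrow$\eqref{eq3}}\label{s3.3}

This step follows \cite[Subsection~3.3]{MZ2}. Let $\mathfrak{i}\subset\V_+^{(n)}$ be the annihilator of a nonzero
finite dimensional $\V_+^{(n)}$-submodule of $L$. It is an ideal of finite codimension, so it is nonzero. Choose a
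nonzero $y=\sum_i a_i\lv_i\in\mathfrak{i}$ with the fewest nonzero coefficients, and let $a_s\neq 0$. The element
$[\lv_s,y]=\sum_i(i-s)a_i\lv_{i+s}$ of $\mathfrak{i}$ has one nonzero coefficient fewer, so it vanishes and
$y=a_s\lv_s$. Thus $\mathfrak{i}$ contains $[\lv_s,\lv_j]=(j-s)\lv_{s+j}$ for all $j>s$, and \eqref{eq3} holds
with $m=2s$.

\subsection{\eqref{eq3}$\Rightarrow$\eqref{t2c}}\label{s3.4}

The element $\cv$ acts on $L$ by a scalar $\theta$. Indeed, otherwise Schur's lemma would make $L$ a vector space over
the field of rational functions in $\cv$, whereas $\dim_{\C}L$ is at most countable (this is Dixmier's argument).
Let $k\in\mathbb{Z}_+$ be minimal such that
\begin{displaymath}
N:=\{v\in L:\V_+^{(k)}v=0\}
\end{displaymath}
is nonzero. Since $\V_+^{(k)}$ is an ideal of $\V_+$, the space $N$ is a $\V_+$-module.

Suppose first that $k\geq 1$. Then $\lv_k$ is injective on $N$, by minimality of $k$. The natural homomorphism
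$\Ind(N)\to L$ is onto, as $L$ is simple. Its kernel meets $N$ trivially, and so is zero by Proposition~\ref{prop4}.
Thus $L\cong\Ind(N)$. By the PBW Theorem, a proper nonzero submodule of $N$ would induce a proper nonzero submodule
of $L$. Hence $N$ is simple and \eqref{t2c} holds.

For $k=0$ we need an analogue of Proposition~\ref{prop4}. Make $\C[t]$ a $\V_+$-module by letting $\lv_0$ act as
multiplication by $t$ and $\V_+^{(0)}$ act as zero.

\begin{lemma}\label{lem6}
Every nonzero submodule $K$ of $\Ind(\C[t])$ has nonzero intersection with $\C[t]$.
\end{lemma}

\begin{proof}
We give $t$ the degree $2$: let $F_d$ be the span of all $ut^n$, where $u$ is a word and $\deg u+2n\leq d$. As in
\eqref{eq1}, the associated graded space is $P[t]$. Let $p\in\mathbb{N}$ and consider the expansion \eqref{eq2} for
$k=0$, $v=t^n$ and $\deg u+2n=d$. The term indexed by $J$ is zero if $s_J<p$, lies in $F_{d-2p+2-|J|}$ if $s_J=p$, and
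lies in $F_{d-2p+1-|J|}$ if $s_J>p$. So, modulo $F_{d-2p}$, only the sets $J=\{j\}$ with $s_j=p$ contribute. For these
$y_J\in-2p\,\lv_0+\C\cv$, and the term coming from $\cv$ lies in $F_{d-2p-1}$. Therefore
$\lv_pF_d\subset F_{d-2p+1}\subset F_{d-1}$, and the map $F_d/F_{d-1}\to F_{d-2p+1}/F_{d-2p}$ induced by $\lv_p$ is
$-2pt\,\partial/\partial x_p$.

Take a nonzero $w\in K\cap F_d$ with $d$ as small as possible. Then $\lv_pw=0$ for all $p\in\mathbb{N}$. Write
$w=f+w'$, where $f\in\C[t]$ and $w'$ is a linear combination of PBW basis vectors $ut^n$ with $u\neq 1$. As
$\lv_pf=0$, we have $\lv_pw'=0$ for all $p\in\mathbb{N}$. If $w'$ were nonzero, its top degree part in $P[t]$ would
involve some $x_p$ and yet be killed by $t\,\partial/\partial x_p$. This is impossible, so $w=f\in\C[t]$.
\end{proof}

Now let $k=0$ and fix a nonzero $v\in N$. The map $f\mapsto f(\lv_0)v$ extends to a homomorphism
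$\Ind(\C[t])\to L$, which is onto. It is not injective, because $L$ is simple while $\Ind(\C[t])$ has the proper
nonzero submodule $\Ind(t\C[t])$. By Lemma~\ref{lem6}, we have $f(\lv_0)v=0$ for some nonzero polynomial $f$.
Hence $\C[\lv_0]v\subset N$ is finite dimensional and contains an eigenvector of $\lv_0$. This is a highest weight
vector, and it generates $L$. Theorem~\ref{thm2} is proved.

\end{document}
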